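# The size–robustness tradeoff for two-layer networks: a proof of the Bubeck–Li–Nagaraj upper-bound conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubeck, Li and Nagaraj conjectured that a two-layer network with $k$ neurons can interpolate $n\le\mathrm{poly}(d)$ random points of $S^{d-1}$ with Lipschitz constant $O(\sqrt{n/k})$, throughout the range $Cn/d\le k\le Cn$. We prove this conjecture, with ReLU activation and no logarithmic loss. The proof adapts the least-squares method for fitting ellipsoids to random points. We also prove their companion lower bound up to a factor $\sqrt{\log d}$, for all continuous activations and unrestricted weights.

## 1. Introduction

A two-layer network of width $k$ with activation $\psi$ is a function
$$f(x)=\sum_{j=1}^k a_j\,\psi(\langle w_j,x\rangle+b_j).$$
*Generic data* consist of independent uniform points $x_1,\dots,x_n\in S^{d-1}$ and independent uniform signs $y_1,\dots,y_n$. Bubeck, Li and Nagaraj [1] proposed a "law of robustness" in two parts.

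**Conjecture 1.** For generic data, with high probability, every width-$k$ network with $f(x_i)=y_i$ for all $i$ has $\mathrm{Lip}_{S^{d-1}}(f)\ge c\sqrt{n/k}$.

**Conjecture 2.** Let $Cn/d\le k\le Cn$, with $n$ at most an arbitrary fixed power of $d$. For some activation, with high probability, a width-$k$ network fits generic data exactly and has $\mathrm{Lip}_{S^{d-1}}(f)\le C\sqrt{n/k}$.

### Previous results

Conjecture 2 was proved in [1] for $k=n$, and for $k=1$ with $n\le cd$. For the activation $t^p$ with $p$ even, [1] also gives an approximate fit when $n\log n\asymp d^p$ and $k\asymp d^{p-1}$. For general widths, the best bound I know is $O(n\log d/k)$, valid for $k\ge Cn\log n/d$ [1, Theorem 1]. This is more than the square of the conjectured value.

Bubeck and Sellke [2] proved Conjecture 1 up to logarithms for polynomially bounded weights. Shmalo [3] allowed arbitrary weights for piecewise linear activations with a fixed number of pieces, obtaining $c\sqrt{n/(k\log(knd))}$. The logarithm there improves to $\log(kd)$ when $n\gtrsim kd^2\log(kd)$. For general activations and weights, the results of [1, 3] reach the conjectured rate only for $n\asymp d$ or very small widths.

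### New results

**Theorem 1.** For every $\alpha\ge1$ there is $C=C(\alpha)$ with the following property. Let $n\le d^\alpha$ and $\max(2,Cn/d)\le k\le n$, and fix any $y\in[-1,1]^n$. Let $x_1,\dots,x_n$ be independent and uniform on $S^{d-1}$. With probability $1-o(1)$ as $d\to\infty$, uniformly in $n,k,y$, there is a ReLU network $f$ of width at most $k$ such that
$$f(x_i)=y_i\quad(1\le i\le n),\qquad \mathrm{Lip}_{\mathbb R^d}(f)\le C\sqrt{n/k}.$$

This proves Conjecture 2, with constants depending on the exponent $\alpha$. For $n<k\le Cn$ one leaves neurons unused, and $k=1$ is the linear case treated in [1].

**Theorem 2.** There are absolute constants $c,C>0$ such that the following holds for all $d\ge3$ and $n,k\ge1$, with probability at least $1-Ce^{-cn}$ over generic data. Every function $f(x)=\sum_{j=1}^k\psi_j(\langle w_j,x\rangle)$, with arbitrary continuous $\psi_j$ and arbitrary $w_j$, that satisfies $\frac1n\sum_i(f(x_i)-y_i)^2\le\frac12$ has
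$$\mathrm{Lip}_{S^{d-1}}(f)\ge c\sqrt{\frac{n}{k\log d}}.$$

So no activation, even one chosen after seeing the data, improves on Theorem 1 by more than $O(\sqrt{\log d})$. I do not remove this last factor from Conjecture 1.

### Method

An ellipsoid through given points is an interpolating network with quadratic activation. Potechin, Turner, Venkat and Wein [4] fit one using the least-squares operator $\mathcal A^*(\mathcal A\mathcal A^*)^{-1}$. Their key observation is that, once a low-degree Hermite component is removed, the Gram matrix $\mathcal A\mathcal A^*$ is well conditioned almost up to the parameter count.

We apply this idea to the Jacobian $J$ of a network with respect to its weights. A special group of neurons removes the low-degree component (§3–4). The network is not linear in its weights, so we apply $J^T(JJ^T)^{-1}$ in small steps, using it to couple several Brownian motions in weight space (§5). Each motion ends at exactly Gaussian weights, which controls the Lipschitz constant. The coupling makes a signed sum of the networks fit Gaussian labels. In §6 we fit arbitrary labels up to Gaussian errors, which §5 then cancels.

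## 2. Conventions and standard facts

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. In §2–7, "network" means ReLU network and constants depend only on $\alpha$. "Whp" means with probability $1-o(1)$, uniformly in all other parameters. The letter $\xi$ denotes a standard Gaussian vector.

**(F1)** A family of sets of VC dimension at most $v$, where $v\geq1$, has $L^2(\mu)$ covering numbers at most $(2/\varepsilon)^{Cv}$ for $0<\varepsilon<1$ and every probability measure $\mu$. Here $C$ is absolute. We combine this with Dudley's entropy integral [5, Chapter 8].

**(F2)** For locally Lipschitz $\phi$ and $u\ge2$, we have $\|\phi(\xi)-\mathbb E\phi(\xi)\|_{L^u}\le C\sqrt u\,\|\nabla\phi(\xi)\|_{L^u}$ [6].

**(F3)** Let $X$ have $n$ independent uniform rows in $S^{d-1}$. With probability $1-O(e^{-cd})$, we have $XX^T\succeq I/25$ if $n\le d/2$, and $\|X\|\le3$ if $n=d$. This follows from the usual singular value bounds for Gaussian matrices.

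**(F4)** Let $F$ be a Lipschitz map into $\mathbb R^n$, let $F_t(w)=\mathbb EF(w+\sqrt{1-t}\,\xi)$, and let $W(t)$ be a standard Brownian motion. Write $\Gamma_t$ for the Jacobian of $F_t$ at $W(t)$. Itô's formula gives
$$F(W(1))=F_s(W(s))+\int_s^1\Gamma_t\,dW(t).$$
If $F$ is 1-Lipschitz, take an independent Brownian motion $W'$ in $\mathbb R^n$ and put
$$G_\pm=\int_0^1\Gamma_t\,dW\pm\int_0^1(I-\Gamma_t\Gamma_t^T)^{1/2}dW'.$$
Each of $G_\pm$ is standard Gaussian by Lévy's characterization, and $F(W(1))-\mathbb EF(W(1))=(G_++G_-)/2$. For this two-Gaussian decomposition see [7, Lemma 2.4].

In §3–6 we assume
$$D\to\infty,\qquad D\le n\le D^{2\alpha},\qquad 1\le K\le n.$$
A *block* is a family $p_i=r_i\omega_i$, $i\le n$, where the $\omega_i$ are independent and uniform on $S^{D-1}$ and the radii are deterministic with $|r_i-1|\le D^{-1/3}$. A *Gaussian array* $W=(W_1,\dots,W_K)$ consists of independent standard Gaussian $2\times D$ matrices. We fix
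$$\nu=160,\qquad m=\lceil6\alpha(2\nu+14)\rceil.$$

## 3. A group of neurons with no low-degree component

**Lemma 3.** There are a 1-Lipschitz network $g$ on $\mathbb R^2$ and constants $c_0,\sigma\in(0,1)$ such that:

- (a) $\mathbb E[P(\xi)\nabla g(\xi)]=0$ for every polynomial $P$ of degree less than $m$;
- (b) $|\mathbb E\nabla g(s+\sigma'\xi)|\ge c_0$ for all $s\in\mathbb R^2$ and $0<\sigma'\le2\sigma$.

*Proof.* Use coordinates $(u,v)$. By counting dimensions, there is a nonzero step function of $u$, with jumps only at $1,\dots,m$, that is Gaussian-orthogonal to all polynomials of degree less than $m$. It changes sign at least $m$ times, since otherwise such a polynomial could match its signs. Hence none of its $m+1$ values is zero. Let $\chi(u)$ be an antiderivative. It is a network and satisfies (a).

To obtain (b) near the lines $u=1,\dots,m$, we add a second term. For $a\in\mathbb R$ and $\Theta\in C_c^\infty(\mathbb R)$, put
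$$\rho_{a,\Theta}(u,v)=\sum_{S\subseteq[m]}(-1)^{|S|}\,\Theta\Big(v+au+\sum_{b\in S}(u-b)\Big).$$
This function vanishes on those lines, because its terms cancel in pairs.

Let $\mathcal M(\rho)=(\mathbb E[\rho(\xi)\xi_1^i\xi_2^j])_{i+j\le m}$. We claim that the vectors $\mathcal M(\rho_{a,\Theta})$ span the whole space. Suppose a polynomial $P$ is orthogonal to every $\rho_{a,\Theta}$. By dominated convergence we may take $\Theta(t)=e^{i\lambda t}$, which gives
$$\mathbb E\Big[P(\xi)e^{i\lambda\xi_2}e^{i\lambda a\xi_1}\prod_{b=1}^m(1-e^{i\lambda(\xi_1-b)})\Big]=0.$$
Fix $\lambda\ne0$ and vary $a$. Fourier uniqueness gives $\mathbb E[P(u,\xi_2)e^{i\lambda\xi_2}]=0$ for all $u$. Varying $\lambda$ gives $P=0$, proving the claim.

Choose finitely many of these functions, $\rho_j$, whose moment vectors form a basis. Replacing each $\Theta$ by a fine piecewise linear interpolant gives networks $\tilde\rho_j$. As the mesh shrinks, they converge to $\rho_j$ in $L^\infty$, together with their gradients.

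Choose coefficients $\gamma_j$ so that $\rho=v-\sum_j\gamma_j\tilde\rho_j$ has $\mathcal M(\rho)=0$. These coefficients stay bounded as the mesh shrinks. Each $\partial_v\rho_j$ is Lipschitz and vanishes on the lines. So for a fine enough mesh and some $\delta>0$, we have $\partial_v\rho\ge1/2$ almost everywhere within distance $2\delta$ of the lines. Gaussian integration by parts shows that $\rho$ satisfies (a).

Let $g=\chi+\eta\rho$, where $\eta>0$ and $\eta\,\mathrm{Lip}(\rho)\le\frac12\min|\chi'|$. On a disc of radius $\delta$ that meets one of the lines, $\partial_vg\ge\eta/2$. On any other such disc, $\partial_ug$ has constant sign and is bounded away from zero. Since $\nabla g$ is bounded, (b) follows for small $\sigma$. Finally, rescale $g$. ∎

Define
$$N_W(p)=\sum_{j=1}^Kg(W_jp),$$
a network of width $O(K)$. The next lemma is a VC argument of the kind used for random networks in [8].

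**Lemma 4.** If $W,W'$ are Gaussian arrays, coupled in any way, then
$$\|\mathrm{Lip}(N_W-N_{W'})\|_{L^D}\le C\sqrt{KD}.$$
In particular, $\mathrm{Lip}(N_W-N_{W'})\le C'\sqrt{KD}$ whp.

*Proof.* It suffices to bound $\mathrm{Lip}(N_W-\mathbb EN_W)$. Split $g$ into its neurons and symmetrize, using that Lip is a seminorm. We are left with
$$\sum_j\epsilon_j\,\mathrm{ReLU}(\langle w_j,p\rangle-b),$$
where the $\epsilon_j$ are random signs and the $w_j$ are the rows of a standard Gaussian $K\times D$ matrix $w$.

The Lipschitz constant of this function is at most $Y=\max_S|\sum_{j\in S}\epsilon_jw_j|$. Here $S$ ranges over the subsets cut out by halfspaces, a family of VC dimension at most $D+1$. Clearly $Y\le\sqrt K\|w\|$.

Condition on $w$ and fix a unit vector $\theta$. Apply (F1) with weights proportional to $\langle w_j,\theta\rangle^2$. The tail form of Dudley's inequality gives
$$\Big\|\max_S\Big|\sum_{j\in S}\epsilon_j\langle w_j,\theta\rangle\Big|\Big\|_{L^D(\epsilon)}\le C\sqrt D\,|w\theta|.$$
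Maximizing over a $\frac12$-net of at most $5^D$ directions costs a factor 5 in $L^D$. Thus $\|Y\|_{L^D(\epsilon)}\le C\sqrt{\min(K,D)}\,\|w\|$. Finally, $\|w\|$ has $L^D$ norm $O(\sqrt K+\sqrt D)$. ∎

## 4. The Gram matrices

The graph-matrix bounds of [4] lose logarithms. We instead use a decoupling and sparsity recursion in the style of Guédon, Litvak, Pajor and Tomczak-Jaegermann [9].

**Lemma 5.** Let $X_1,\dots,X_n$ be independent random vectors with $|X_i|\le M$ and $\|\langle X_i,\theta\rangle\|_{L^\nu}\le L$ for all unit $\theta$. Let $0<\eta<1$ and $M\ge1200L\sqrt n/\eta$. With probability at least $1-32\eta^{-1}n^{-15}$, the off-diagonal part $\Omega$ of their Gram matrix satisfies $\|\Omega\|\le\eta M^2$.

*Proof.* Normalize $L=1$. Pad with zero vectors so that $n$ is a power of two; we then still have $M\ge816\sqrt n/\eta$. Let $A$ have columns $X_i$.

Fix $I\subseteq[n]$ and put $B_I=(\langle X_i,X_j\rangle)_{i\in I,j\notin I}$. Let $Q(u,v)$ be the largest norm of a submatrix of $B_I$ with at most $u$ rows and $v$ columns. For $s=1,2,4,\dots,n$, set
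$$s'=\lfloor s/2\rfloor,\qquad \varepsilon_s=\frac{s}{8n},\qquad \tau_s=2(n/s)^{1/4}.$$
For every $S\subseteq I$ with $1\le|S|\le s$, take an $\varepsilon_s$-net of the unit sphere of $\mathbb R^S$. Together these nets have at most $(24en^2/s^2)^s$ points.

For a net point $a$, condition on $(X_i)_{i\in I}$. The events $|\langle Aa,X_j\rangle|>\tau_s|Aa|$, for $j\notin I$, are independent and have probability at most $\tau_s^{-\nu}$. So the probability that more than $s'$ of them occur for some net point is at most
$$\Big(\frac{24en^2}{s^2}\Big)^s\Big(\frac{2en}{s\tau_s^{\nu}}\Big)^{s/2}\le\Big(\frac s{2n}\Big)^{16s}\le n^{-16}.$$
Outside this event, separating the exceptional columns from the others gives, for all $u\le s$,
$$Q(u,s)\le(1-\varepsilon_s)^{-1}\big(Q(u,s')+\tau_s\sqrt s\,\|A\|\big).$$

The same argument applies with rows and columns exchanged. Hence, with probability at least $1-2n^{-15}$, for all $s$,
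$$Q(s,s)\le(1-\varepsilon_s)^{-2}\big(Q(s',s')+4(ns)^{1/4}\|A\|\big).$$
Since $Q(0,0)=0$ and $\prod_s(1-\varepsilon_s)^{-2}\le2$, iteration gives $\|B_I\|\le51\sqrt n\|A\|$.

By Markov's inequality, with the probability stated in the lemma, this bound fails for at most a fraction $\eta/16$ of all sets $I$. For uniform $I$ we have $\Omega=4\mathbb E_IB_I$, where $B_I$ is padded with zeros. Therefore
$$\|\Omega\|\le204\sqrt n\|A\|+\tfrac\eta4\|A\|^2\le\tfrac\eta2\max(M^2,\|A\|^2)\le\tfrac\eta2(M^2+\|\Omega\|).$$
Rearranging finishes the proof. ∎

Put $t_0=1-\sigma^2$ and $\kappa=c_0^2/2$. For $t\in[t_0,1)$ and a $2\times D$ matrix $w$, define
$$h_t(w,p)=\mathbb E\nabla g\big(\sqrt t\,wp+\sqrt{1-t}\,|p|\,\xi\big).$$
By Lemma 3, $c_0\le|h_t(w,p)|\le1$ whenever $0<|p|\le2$.

**Lemma 6.** Fix $t\in[t_0,1)$. Let $(p_i)$ be a block and $W$ an independent Gaussian array. Let $H$ and $J$ be the matrices whose $i$th rows are
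$$\big(h_t(W_j,p_i)\big)_{j\le K}\qquad\text{and}\qquad K^{-1/2}\big(h_t(W_j,p_i)\otimes p_i\big)_{j\le K}.$$
With probability $1-O(n^{-13})$, we have $\|H\|\le C\sqrt n$ and, provided $K\ge C_1n/D$,
$$\kappa I\preceq JJ^T\preceq2I.\tag{1}$$

*Proof.* **Decay of the kernel.** Let $p,p'$ be independent copies of $p_i$. Then
$$\mathbb E_W\langle h_t(W_1,p),h_t(W_1,p')\rangle=\Psi(\Sigma):=\mathbb E\langle\nabla g(s),\nabla g(s')\rangle,$$
where $(s,s')\sim N(0,\Sigma\otimes I_2)$. The $2\times2$ matrix $\Sigma$ has diagonal entries $r_i^2$ and off-diagonal entries $t\langle p,p'\rangle$.

A derivative of order $j<m$ of this Gaussian density with respect to $\Sigma$, taken at $\Sigma=I$, is the standard density times a polynomial of degree at most $2j$. Each monomial of that polynomial has degree less than $m$ in $s$ or in $s'$. By Lemma 3(a), all derivatives of $\Psi$ of order less than $m$ therefore vanish at $I$.

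The derivatives of order $m$ are bounded for $\|\Sigma-I\|\le1/2$, and $|\Psi|\le1$ everywhere. So $|\Psi(\Sigma)|\le C\|\Sigma-I\|^m$, and
$$\mathbb E_{p,p'}|\Psi(\Sigma)|\le CD^{-m/3}.\tag{2}$$

**Moments of the rows.** Let $\Phi(p)=(\Phi_j(p))_{j\le K}$ with $\Phi_j(p)=h_t(W_j,p)\otimes v(p)$, where either $v(p)=1$ or $v(p)=\sqrt D\,p$. For a unit vector $\theta=(\theta_j)$,
$$\mathbb E_p\langle\Phi(p),\theta\rangle^\nu=\sum_{\mathbf j\in[K]^\nu}\langle T_{\mathbf j},\theta_{j_1}\otimes\dots\otimes\theta_{j_\nu}\rangle,\qquad T_{\mathbf j}=\mathbb E_p\,\Phi_{j_1}\otimes\dots\otimes\Phi_{j_\nu}.$$

Since $|h_t|\le1$ and $\sqrt D\,p$ is subgaussian, $\|\langle\Phi_j,\theta_j\rangle\|_{L^\nu}\le C|\theta_j|$. Also $\sum_j|\theta_j|^b\le1$ for $b\ge2$. By Hölder's inequality, the tuples in which no index occurs exactly once contribute at most $C$.

By Cauchy–Schwarz, the remaining tuples contribute at most $(\sum'|T_{\mathbf j}|^2)^{1/2}$, where the sum is over those tuples. Now
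$$|T_{\mathbf j}|^2=\mathbb E_{p,p'}\prod_{a=1}^\nu\langle\Phi_{j_a}(p),\Phi_{j_a}(p')\rangle.$$
When we average over $W$, an index occurring once produces a factor $\Psi(\Sigma)$. By (2) and the choice of $m$,
$$\mathbb E_W\sum\nolimits'|T_{\mathbf j}|^2\le CK^\nu(4D)^\nu D^{-m/3}\le Cn^{-14}.$$
Thus, with probability $1-O(n^{-13})$ over $W$, all the vectors $\Phi(p_i)$ satisfy the moment hypothesis of Lemma 5 with $L=O(1)$. They are independent given $W$.

**Conclusion.** For $H$, apply Lemma 5 with $M^2=Cn\ge K$ and $\eta=1/2$. For $J$, apply it with $M^2=2KD$ and $\eta=c_0^2/8$, which is allowed when $C_1$ is large. The off-diagonal part of $JJ^T$ then has norm at most $c_0^2/4$. Its diagonal entries lie in $[c_0^2r_i^2,r_i^2]$, so (1) follows. ∎

## 5. Fitting Gaussian labels by least-squares coupling

Fix a multiple $\ell$ of 4 with $\ell\ge5/\kappa$.

**Lemma 7.** If $J_1,\dots,J_\ell$ satisfy (1), there are jointly Gaussian vectors $\xi_1,\dots,\xi_\ell,\gamma$, each standard, such that $\sum_aJ_a\xi_a=\gamma$. Their joint covariance depends continuously on the $J_a$.

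*Proof.* Let $J_a^+=J_a^T(J_aJ_a^T)^{-1}$, so that $\|J_a^+\|^2\le1/\kappa$. Take independent vectors
$$\gamma\sim N(0,I_n),\qquad \eta_a\sim N\big(0,I-\kappa J_a^+(J_a^+)^T\big).$$
Split $[\ell]$ into two equal halves. For each half $T$, put
$$\rho_T=\frac{2}{\ell\sqrt\kappa}\Big(\frac\gamma2-\sum_{a\notin T}J_a\eta_a\Big).$$
Its covariance is at most $\frac{4(\ell+1/4)}{\ell^2\kappa}I\preceq I$. Take a further independent vector $\zeta_T\sim N(0,I-\mathrm{Cov}\,\rho_T)$.

For $a\in T$ let $\gamma_a=\rho_T\pm\zeta_T$, using each sign equally often. Then $\gamma_a$ is standard and independent of $\eta_a$. Hence
$$\xi_a=\sqrt\kappa\,J_a^+\gamma_a+\eta_a$$
is standard. Finally, $\sum_aJ_a\xi_a=\sqrt\kappa\sum_a\gamma_a+\sum_aJ_a\eta_a=\gamma$. ∎

**Proposition 8.** Let $(p_i)$ be a block and let $G\sim N(0,I_n)$ be independent of it. Whp there is a network $f$ of width $O(n/D)$ with
$$\mathrm{Lip}(f)\le C\sqrt D,\qquad |(f(p_i))_i-G|\le n^{-5}.$$

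*Proof.* The event depends only on $(p,G)$, so we may construct this pair on any probability space. Let $K=\lceil C_1n/D\rceil$ and $F(W)=K^{-1/2}(N_W(p_i))_i$.

Given $p$, we construct processes $W^1,\dots,W^\ell$ in $\mathbb R^{2KD}$ and $Y$ in $\mathbb R^n$. Write $J^a(t)$ for the Jacobian of $F_t$ at $W^a(t)$, as in (F4). It is the matrix $J$ of Lemma 6 for the array $W^a(t)/\sqrt t$.

Up to time $t_0$, all the $W^a$ equal one standard Brownian motion and $Y=0$. Fix a partition of $[t_0,1]$, and write $\underline t$ for the last partition point at or before $t$. On each interval, let $(W^1,\dots,W^\ell,Y)$ move as a fresh Brownian motion with the following covariance.

- If every $J^a(\underline t)$ satisfies (1), use the covariance from Lemma 7 for the matrices $(-1)^aJ^a(\underline t)$.
- Otherwise call the interval *bad* and use the identity covariance.

Given $p$, each $W^a$ is a standard Brownian motion in the joint filtration, and $G=Y(1)/\sigma$ is standard Gaussian. In particular, $G$ is independent of $p$. By Lemma 6, each interval is bad with probability $O(n^{-13})$.

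Apply (F4) from time $t_0$. The initial terms cancel, so
$$\begin{aligned}\sum_a(-1)^aF(W^a(1))-Y(1)={}&\sum_a(-1)^a\int_{t_0}^1\big(J^a(t)-J^a(\underline t)\big)\,dW^a\\&+\int_{t_0}^1\Big(\sum_a(-1)^aJ^a(\underline t)\,dW^a-dY\Big).\end{aligned}$$

The mean square of each integral on the first line depends only on the partition and the law of $(p,W^a)$. It tends to zero with the mesh, because $J^a(t)$ is continuous for $t<1$ and $|J^a(t)|^2\le4n$.

The integral on the second line receives contributions only from bad intervals. By Itô's isometry its mean square is $O(n\cdot n^{-13})$. For a fine enough partition, the total error therefore has mean square $O(n^{-12})$.

Take
$$f=\sigma^{-1}K^{-1/2}\sum_a(-1)^aN_{W^a(1)}.$$
Markov's inequality gives the required accuracy. Lemma 4, applied to consecutive pairs, gives the Lipschitz bound. ∎

## 6. Fitting arbitrary labels up to Gaussian errors

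We now correlate the weights with the data in the direction of a linearized fitting step, as in the constructions of [10]. To keep the weights exactly Gaussian, we generate part of the data from the weights.

**Proposition 9.** Let $n/D\le K\le n$ and $y\in[-1,1]^n$. On one probability space, measurably in $y$, one can construct

- two independent blocks $(p_i)$ and $(q_i)$ with prescribed radii $r_i$ and $r_i'$,
- a network $f$ on $\mathbb R^{2D}$ of width $O(K)$,
- a vector $y'\in[-1,1]^n$, and vectors $G_+,G_-$ each with law $N(0,I_n)$,

such that whp $\mathrm{Lip}(f)\le C\sqrt{n/K}$ and
$$(f(p_i,q_i))_i=y-D^{-1/3}y'+\tau(G_++G_-),\qquad \tau=C\sqrt{\frac n{KD}}.\tag{3}$$

*Proof.* **Construction.** Take independently the block $p$, Gaussian arrays $U$ and $V$, and a standard Gaussian $n\times D$ matrix $\Xi$. View $V$ as a $2K\times D$ matrix. Define
$$S(p,q)=\sum_{j=1}^K\Big[g(\sqrt{t_0}\,U_jp+\sigma V_jq)-g(\sqrt{t_0}\,U_jp-\sigma V_jq)\Big].$$
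Lemma 4 in dimension $2D$, applied to $(U,V)$ and $(U,-V)$, gives
$$\|\mathrm{Lip}(S)\|_{L^D}\le C\sqrt{KD}.\tag{4}$$

Let $H=(h_{ij})$ with $h_{ij}=h_{t_0}(U_j,p_i)$. By Lemma 6, the event $\mathcal E=\{\|H\|\le C\sqrt n\}$ holds whp. On $\mathcal E$ put
$$B=\varepsilon n^{-1/2}\,\mathrm{diag}(\lambda)H,$$
and off $\mathcal E$ put $B=0$. The vector $\lambda\in[-1,1]^n$ will be chosen as a function of $(U,p,y)$. The constant $\varepsilon\in(0,1)$ is small enough that $\|B\|\le1$. Write $b_i=(b_{ij})_j$ for the rows of $B$, so that $|b_i|\le\sqrt{K/n}$.

Set
$$Z=BV+(I-BB^T)^{1/2}\,\Xi.$$
Given $(U,p)$, this is a standard Gaussian matrix. Its rows $z_i$ therefore define a block $q_i=r_i'z_i/|z_i|$ independent of $p$.

The map $\pi(z)=z/\max(|z|,\sqrt D/2)$ is $(2/\sqrt D)$-Lipschitz. Put
$$F_i(V,z)=S(p_i,r_i'\pi(z)).$$
Whp $F_i(V,z_i)=S(p_i,q_i)$ for all $i$. We study the mean of $F_i(V,z_i)$ and then its two sources of fluctuation.

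**The mean.** Condition on $(U,p)\in\mathcal E$. The law of $(V,z_i)$ depends on $\lambda$ only through $\lambda_i$. So $\mathbb EF_i(V,z_i)$ is a function $\phi_i(\lambda_i)$. It is continuous, and it is odd because $S$ is odd in $V$.

Take $\lambda_i=1$. Given $z_i=z$, the vector $\sigma r_i'V_j\pi(z)$ is Gaussian with mean and covariance
$$\mu=\sigma r_i'\langle z,\pi(z)\rangle\,b_{ij},\qquad \Sigma=\sigma^2r_i'^2|\pi(z)|^2(I_2-b_{ij}b_{ij}^T).$$
The conditional mean of the $j$th summand of $F_i$ is thus
$$\int_{-1}^1\Big\langle\mu,\ \mathbb E\nabla g\big(\sqrt{t_0}\,U_jp_i+u\mu+\Sigma^{1/2}\xi\big)\Big\rangle\,du.\tag{5}$$

Suppose $\sqrt D/2\le|z|\le2\sqrt D$. Then $|\mu|\le4\varepsilon\sigma$, since $n\ge D$, and $\Sigma=\sigma^2I+o(1)$. The total variation distance between $N(u\mu,\Sigma)$ and $N(0,\sigma^2r_i^2I)$ is at most $C\varepsilon+o(1)$. For small $\varepsilon$, the expected gradient in (5) is therefore within $c_0/2$ of $h_{ij}$. Since $\mu$ is a positive multiple of $h_{ij}$, the quantity (5) is at least $c_0|\mu|\ge c\sqrt{D/n}$.

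For all other $z$, the absolute value of (5) is at most $2|\mu|\le C|z|/\sqrt n$. These values contribute $o(\sqrt{D/n})$ to the expectation. Summing over $j$ gives
$$\phi_i(1)\ge A:=c_1K\sqrt{D/n}.$$
Choose $\lambda_i$ to be the smallest solution in $[-1,1]$ of $\phi_i(\lambda_i)=Ay_i$. Set $f=S/A$. By (4), whp $\mathrm{Lip}(f)\le C\sqrt{n/K}$.

**Fluctuation due to $V$.** Let
$$M_i(V)=\mathbb E_\Xi F_i(V,z_i)=\mathbb E_\zeta F_i(V,V^Tb_i+\zeta),\qquad \zeta\sim N\big(0,(1-|b_i|^2)I_D\big).$$
Changing the first argument of $F_i$ by $\Delta$ changes its value by at most $CD^{-1/2}\sum_j|\Delta_jz|$. At $z=V^Tb_i+\zeta$, this bound has expectation at most $C\sqrt{K/D}\,(1+|V^Tb_i|)\,|\Delta|$. In its second argument, $F_i$ has Lipschitz constant at most $4\,\mathrm{Lip}(S)/\sqrt D$. Hence $M_i$ is locally Lipschitz, with
$$|\nabla M_i|\le CD^{-1/2}\Big(\sqrt K\,(1+|V^Tb_i|)+|b_i|\,\mathrm{Lip}(S)\Big).$$

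Take $u=13\alpha$. By (4) and $n\le KD$, the right side has $L^u$ norm at most
$$C\big(\sqrt{K/D}+K/\sqrt n\big)\le CK/\sqrt n\le CA/\sqrt D.$$
Applying (F2) conditionally on $(U,p)$ gives $\|\mathbf 1_{\mathcal E}(M_i/A-y_i)\|_{L^u}\le CD^{-1/2}$. Since $nD^{-u/6}=o(1)$, whp $|M_i/A-y_i|\le D^{-1/3}$ for all $i$. Define $y_i'$ to be $D^{1/3}(y_i-M_i/A)$, clipped to $[-1,1]$.

**Fluctuation due to $\Xi$.** Given $(U,p,V)$, the vector
$$\big((F_i(V,z_i)-M_i(V))/A\big)_i$$
is a centered function of $\Xi$. The map $\Xi\mapsto Z$ is 1-Lipschitz, and coordinate $i$ depends only on the row $z_i$. So this function has Lipschitz constant at most $4\,\mathrm{Lip}(S)/(A\sqrt D)$.

By (4), that constant is at most $2\tau$ whp. On this event, (F4) represents the vector as $\tau(G_++G_-)$. Off this event, take $G_\pm$ to be fresh standard Gaussians. Combining the three parts gives (3). ∎

## 7. Proof of Theorem 1

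### The case $n\ge d$

Put $R=\lceil30\alpha\rceil$ and $D=\lfloor d/(2R+1)\rfloor$. For large $d$ we have $D\le n\le D^{2\alpha}$.

Choose $2R+1$ disjoint sets of $D$ coordinates. Restrict each $x_i$ to these sets and multiply by $\sqrt{d/D}=O(1)$. Whp all the resulting norms are within $D^{-1/3}$ of 1. Conditionally on these norms, we have $2R+1$ independent blocks. We may realize this conditional law on any probability space.

Let $n/D\le K\le n$ and $y^1=y$. For $s=1,\dots,R$, apply Proposition 9 to $y^s$ with fresh randomness. This produces the next two blocks, a network $f^s$, Gaussians $G^s_\pm$, and a vector $y^{s+1}=(y^s)'$. The conditional law of the new blocks does not depend on the past, so all these blocks are independent.

Sample the last block independently of everything so far. Apply Proposition 8 on that block to each $G^s_\pm$, obtaining networks $f^s_\pm$. Regard all these networks as functions of $x$, and put
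$$\tilde f=\sum_{s=1}^RD^{-(s-1)/3}\big(f^s-\tau f^s_+-\tau f^s_-\big).$$
This network has width $O(K)$. Whp its Lipschitz constant is $O(\sqrt{n/K}+\tau\sqrt D)=O(\sqrt{n/K})$. The identities (3) telescope, so the residual $e=y-(\tilde f(x_i))_i$ satisfies
$$|e|\le\sqrt n\,D^{-R/3}+Cn^{-5}\le n^{-4}.$$

We remove this residual with a version of Baum's slab construction [11, 10]. Partition $[n]$ into at most $4n/d$ groups $I$ of size at most $d/2$. For each group choose a unit vector $u_I$ orthogonal to its points and depending only on them. Let $\delta=n^{-2}$.

For $i\notin I$, we have $\mathbb P(|\langle u_I,x_i\rangle|\le\delta)\le C\delta\sqrt d$. By a union bound, whp none of these events occurs. By (F3), whp there are also vectors $v_I$ with
$$|v_I|\le5|e|,\qquad \langle v_I,x_i\rangle=e_i\quad(i\in I).$$
In particular, $n|v_I|\le\delta/4$.

Let $T$ be the odd function equal to $t$ on $[0,\delta/4]$, to $\delta/2-t$ on $[\delta/4,\delta/2]$, and to zero beyond. It uses four ReLUs. The network
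$$x\mapsto\frac1n\sum_IT(\langle u_I+nv_I,x\rangle)$$
takes the value $e_i$ at every $x_i$, because only the group containing $i$ contributes. It has width at most $16n/d$ and Lipschitz constant at most 2.

Adding it to $\tilde f$ gives an exact interpolant of width at most $C'K$. Take $K=\lfloor k/C'\rfloor$. This is at least $n/D$ when $k\ge C_2n/d$ for a suitable constant $C_2$.

### The case $n<d$

If $d/2<n<d$, add random points with label zero until there are $d$ points, and apply the first case.

Suppose $n\le d/2$, and let $X$ have rows $x_i$. By (F3), whp $X^+=X^T(XX^T)^{-1}$ has norm at most 5. Fix a large constant $C_3\ge C_2$.

If $2\le k\le C_3$, use the linear function $\langle X^+y,x\rangle$. It needs two ReLUs and has Lipschitz constant at most $5\sqrt n\le5\sqrt{C_3}\sqrt{n/k}$.

If $k>C_3$, then also $n>C_3$. Apply the first case and (F3) in dimension $n$. For $C_3$ large, they show that there are points $\tilde x_i\in S^{n-1}$ with $\|\tilde X\|\le3$, and a width-$k$ network $f_0$ with $f_0(\tilde x_i)=y_i$ and $\mathrm{Lip}(f_0)\le C\sqrt{n/k}$. The linear map $(X^+\tilde X)^T$ sends $x_i$ to $\tilde x_i$ and has norm at most 15. Composing $f_0$ with this map finishes the proof. ∎

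## 8. Proof of Theorem 2

Constants in this section are absolute. For a class $\mathcal G$ of functions on the sphere, write
$$\mathcal R(\mathcal G)=\mathbb E\sup_{f\in\mathcal G}\sum_iy_if(x_i).$$
Call $x\mapsto\psi(\langle w,x\rangle)$ a ridge function. We will smooth $f$ into sums of $k$ ridge polynomials, whose complexity can be bounded without bounding their coefficients.

**Smoothing.** Let
$$A_\theta f(x)=\mathbb E_vf(x\cos\theta+v\sin\theta),$$
where $v$ is a uniform unit tangent vector at $x$. This operator does not increase Lipschitz constants. Indeed, the planar rotation taking $x$ to $x'$ moves every point of the sphere by at most $|x-x'|$.

We use the Newman–Shapiro kernels [12]; see also [13]. For every $p\ge1$ there is a polynomial $\phi\ge0$ of degree at most $p$ such that $\phi(\langle x,\cdot\rangle)$ is a probability density whose mean angle from $x$ is at most $Cd/p$.

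Here is a short verification. The orthonormal polynomials for one coordinate of the sphere satisfy $tQ_j=a_{j+1}Q_{j+1}+a_jQ_{j-1}$, where
$$4a_j^2=1-\frac{(d-2)(d-4)}{(2j+d-2)(2j+d-4)}.$$
Thus $2a_j\ge1-d^2/j^2$. For $p\ge8d$, take $\phi=(\sum_je_jQ_j)^2$, where $(e_j)$ is a tent function on $[p/4,p/2]$ normalized in $\ell^2$. Then
$$\mathbb E\cos\theta=\sum_j2a_{j+1}e_je_{j+1}\ge1-Cd^2/p^2.$$
For smaller $p$, take $\phi=1$.

Let $T_s$ average against the kernel with $p=2^sd$. Then $T_0f$ is the mean of $f$, and $T_s$ is a mixture of the $A_\theta$ with mean angle $O(2^{-s})$. By the Funk–Hecke formula, the $T_s$ commute, and $T_s$ sends a ridge function to a ridge polynomial of degree at most $2^sd$. For Lipschitz $f$, telescoping gives the uniformly convergent series
$$f-T_0f=\sum_{s\ge0}\big[(I-T_s)T_{s+1}f-(I-T_{s+1})T_sf\big].\tag{6}$$

Let $\mathcal P_s$ consist of the sums of $k$ ridge polynomials of degree at most $p=2^{s+1}d$ that are $L$-Lipschitz on the sphere. This class is closed under negation. If $f$ is an $L$-Lipschitz sum of $k$ continuous ridge functions, then $T_sf$ and $T_{s+1}f$ belong to $\mathcal P_s$.

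**One scale.** We use the rotation argument of Maurey and Pisier [6]. Write $P(x)-P(x\cos\theta+v\sin\theta)$ as an integral along the great circle. Motion along great circles preserves the law of $(x,v)$. By Jensen's inequality,
$$\begin{aligned}\mathcal R((I-A_\theta)\mathcal P_s)&\le\theta\,\mathbb E\sup_{P\in\mathcal P_s}\sum_i\langle\nabla_SP(x_i),v_i\rangle\\&\le\frac{C\theta}{\sqrt d}\,\mathbb E\sup_{P\in\mathcal P_s}\sum_i\langle\nabla_SP(x_i),\xi_i\rangle.\end{aligned}\tag{7}$$
Here $\nabla_S$ is the spherical gradient and the $\xi_i$ are independent standard Gaussians in $\mathbb R^d$. The second line holds because the tangential part of $\xi_i$ has a uniform direction and an independent length of mean at least $c\sqrt d$.

Fix the $x_i$. The vector $z_P=(\nabla_SP(x_i))_i$ has norm at most $L\sqrt n$. It is a polynomial of degree at most $p+1$ in the $M=k(d+p+1)$ parameters of $P$.

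By Warren's theorem [14], any $u\ge M$ polynomials of degree at most $p+1$ in $M$ variables have at most $(Cpu/M)^M$ sign patterns. So the halfspaces $\{\xi:\langle\xi,z_P\rangle>0\}$ form a family of VC dimension $O(M\log p)$.

The Gaussian measure of the symmetric difference of two such halfspaces is the angle between their normals divided by $\pi$. By (F1), the directions of the nonzero $z_P$ have covering numbers at most $(2/\varepsilon)^{CM\log p}$. Dudley's integral bounds the last expectation in (7) by $CL\sqrt{nM\log p}$. Hence
$$\mathcal R((I-A_\theta)\mathcal P_s)\le C\theta L\sqrt{nk\,2^s\log(2^{s+1}d)}.$$

**Conclusion.** Let $\mathcal F$ be the class of $L$-Lipschitz sums of $k$ continuous ridge functions with $|T_0f|\le2+2L$. The mean angles in (6) are $O(2^{-s})$, so the bounds for the individual scales are summable. We obtain
$$\mathcal R(\mathcal F)\le(2+2L)\sqrt n+CL\sqrt{nk\log d}.$$
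Take $L=c\sqrt{n/(k\log d)}$ with $c$ small. We may assume that $n$ exceeds a large constant, since otherwise the probability bound is vacuous. Then $\mathcal R(\mathcal F)\le n/8$.

Let $\bar f$ be $f$ clipped to $[-1,1]$. The contraction principle and the bounded differences inequality show that, with probability at least $1-e^{-n/128}$,
$$\sup_{f\in\mathcal F}\sum_iy_i\bar f(x_i)<n/4.\tag{8}$$

Suppose that an $L$-Lipschitz sum $f$ of $k$ continuous ridge functions has mean squared error at most $1/2$. Then $|f(x_i)|\le2$ for some $i$, so $f\in\mathcal F$. Clipping does not increase the error, so $\sum_iy_i\bar f(x_i)\ge n/4$. This contradicts (8). ∎
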